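\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.25in]{geometry}
\usepackage[small]{titlesec}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rbar}{\overline{\mathbb{R}}}
\newcommand{\LQ}{L_{\mathbb{Q}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\renewcommand{\Pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{\bf\Large Monotone Additive Statistics: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mu, Pomatto, Strack and Tamuz proved that every statistic of bounded random variables that respects stochastic dominance and adds over independent sums is a unique mixture of normalized cumulant generating functions. We give a short, self-contained proof. Existence comes from factoring a polynomial and separating a point from a convex set in $\R^m$. Uniqueness comes from a formula for the moments of the mixing measure. We also deduce their theorem for unbounded random variables directly from the bounded case.
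\end{abstract}

\section{Introduction}

Why should monotonicity and additivity force a statistic to be built out of exponentials? Suppose that $\Phi$ summarizes each bounded distribution by a number, respects first-order stochastic dominance, adds over independent sums, and leaves constants unchanged. One such summary is $K_a(X)=\frac1a\log\E{\ee^{aX}}$, and its limits as $a$ tends to $-\infty$, $0$ and $\infty$ are three more. \citet*{MPST}, henceforth MPST, proved that every such $\Phi$ can be written as
\[
  \Phi(X)=\int K_a(X)\,\dd\mu(a)
\]
for exactly one probability measure $\mu$ on $[-\infty,\infty]$.

This paper gives a simpler proof. For random variables $X$ and $Y$ with values in $\{0,1,\ldots,N\}$, consider the polynomial
\[
  \sigma(z)=\sum_{k\ge0}\big(\Pr{X>k}-\Pr{Y>k}\big)z^k.
\]
Its \emph{coefficients} are non-negative exactly when $X$ dominates $Y$. Its \emph{values} on $(0,\infty)$ are positive exactly when $K_a(X)>K_a(Y)$ for every real $a$. Adding the same independent noise to $X$ and $Y$ multiplies $\sigma$ by the generating function of the noise, and does not change $\Phi(X)-\Phi(Y)$. An old lemma of Poincar\'e, which we prove in a paragraph, says that such a multiplication can turn positive values into non-negative coefficients. So $\Phi$ must follow the $K_a$ whenever they are unanimous, and a separating hyperplane then shows that it is an average of them. Rounding takes care of all other bounded random variables.

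The proof of MPST has three stages, and we replace each of them.
\begin{enumerate}
\item They take the noise to be a truncated Gaussian, tune its parameters, and estimate a convolution on three ranges of its argument. We use an identity between quadratic polynomials, and need no estimates.
\item They extend a functional from the cumulant generating functions to a rational cone, its closure, a linear span and finally all continuous functions, using the theorems of Kantorovich and Riesz. We extend nothing: we separate in $\R^m$ and use the compactness of the set of probability measures on an interval.
\item They identify $\mu$ separately at $\pm\infty$, on each open half-line and at $0$, differentiating an integral transform along the way. We identify it all at once, by the law of large numbers for coin tosses.
\end{enumerate}
Apart from elementary probability and integration, we rely on the fundamental theorem of algebra, the separating hyperplane theorem in $\R^m$, and two facts about probability measures on a compact interval: they form a weakly compact set, and they are determined by their moments.

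\subsection{Related Literature}

Theorems~\ref{thm:main} and~\ref{thm:domains} below are due to MPST, and so is the strategy of comparing two random variables after adding independent noise, called a \emph{catalyst}. Earlier, \citet*{GKLT} obtained the representation under the assumption that $\Phi$ respects the unanimous ranking of the $K_a$.

MPST point out that their first stage can be replaced by a theorem of Aubrun and Nechita on sums of many independent copies \citep[see][]{AN}. That theorem rests on Cram\'er's large deviation theorem, and this route leaves the other two stages in place. \citet{Fritz} constructs catalysts on ordered groups by means of his Vergleichsstellensatz for preordered semirings. \citet{Whitmeyer} combines Fritz's theorem with an extension argument to treat random vectors. \citet{Haapasalo} derives integral representations in an abstract setting, also by extending a positive functional. These results reach further than ours, and use heavier tools.

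The polynomial lemma goes back to \citet{Poincare}; see also \citet{Meissner}. Our proof of it uses the root-squaring identity familiar from Graeffe's method, and we claim no novelty for it. The closest precedent for our use of the lemma is \citet{Turgut}, who characterizes catalytic majorization in quantum information theory. He discretizes, divides a difference of generating polynomials by its forced factors, and reads a catalyst off the multiplier that the lemma supplies. Proposition~\ref{prop:catalyst} is that idea applied to stochastic dominance, where discretizing is much easier. \citet{ST} apply the same lemma to probability generating functions in order to characterize the Boltzmann distribution. Separation followed by compactness is a standard way to produce a probability measure, as in de Finetti's coherence theorem.

Our contribution is to combine these tools into a short proof, together with the inversion formula in Proposition~\ref{prop:inversion} and the truncation argument for Theorem~\ref{thm:domains}. We know of no earlier source for the last two.

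\medskip

We state the results in \S\ref{sec:statistics} and illustrate the main step in \S\ref{sec:overview}. Appendix~\ref{appx:main} contains the whole proof of the main theorem, and Appendix~\ref{appx:domains} treats unbounded random variables.

\section{Monotone Additive Statistics}\label{sec:statistics}

Fix a nonatomic probability space, and let $L^\infty$ be the set of bounded real random variables on it. Write $X\ge_1Y$ if $\Pr{X>x}\ge\Pr{Y>x}$ for all $x\in\R$. A \emph{statistic} is a map $\Phi\colon L^\infty\to\R$ that depends only on the distribution of its argument and has $\Phi(c)=c$ for each constant $c$. It is
\begin{itemize}
\item \emph{monotone} if $\Phi(X)\ge\Phi(Y)$ whenever $X\ge_1Y$;
\item \emph{additive} if $\Phi(X+Y)=\Phi(X)+\Phi(Y)$ for all independent $X$ and $Y$.
\end{itemize}
A nonatomic space carries an independent sequence with any prescribed distributions. We may therefore write $X\oplus Y$ for a sum of independent copies of $X$ and $Y$. Additivity then reads $\Phi(X\oplus Y)=\Phi(X)+\Phi(Y)$, and it implies $\Phi(X+c)=\Phi(X)+c$.

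Let $\Rbar=[-\infty,\infty]$. For real $a\neq0$ set
\[
  K_a(X)=\frac1a\log\E{\ee^{aX}},
\]
and let $K_{-\infty}(X)$, $K_0(X)$ and $K_\infty(X)$ be the essential infimum, the mean and the essential supremum of $X$.

\begin{theorem}[MPST]\label{thm:main}
The monotone additive statistics on $L^\infty$ are exactly the maps
\begin{equation}\label{eq:rep}
  \Phi_\mu(X)=\int_{\Rbar}K_a(X)\,\dd\mu(a),
\end{equation}
where $\mu$ is a Borel probability measure on $\Rbar$. Distinct measures give distinct statistics.
\end{theorem}

We obtain uniqueness of the \emph{mixing measure} $\mu$ by computing it from the statistic. Let $p\colon\Rbar\to[0,1]$ be the homeomorphism given by $p(a)=\ee^a/(1+\ee^a)$, with $p(-\infty)=0$ and $p(\infty)=1$.

\begin{proposition}\label{prop:inversion}
Let $S_n$ be the number of heads in $n$ tosses of a fair coin. For every Borel probability measure $\mu$ on $\Rbar$ and every integer $k\ge1$,
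\[
  \int_{\Rbar}p(a)^k\,\dd\mu(a)
  =\lim_{n\to\infty}\Big[\Phi_\mu\big(S_n+(S_n/n)^k\big)-\Phi_\mu(S_n)\Big].
\]
\end{proposition}

The definitions above apply equally to the larger domain $L_M$, which consists of all $X$ with $\E{\ee^{aX}}<\infty$ for every real $a$.

\begin{theorem}[MPST]\label{thm:domains}
The monotone additive statistics on $L_M$ are exactly the maps \eqref{eq:rep} for which $\mu$ is concentrated on a compact subset of $\R$. The measure is again unique.
\end{theorem}

MPST prove this by developing unbounded versions of their catalyst and of their extension argument. We show that it follows from Theorem~\ref{thm:main} by truncation, so the Gaussian catalyst is not needed here either.

\section{Overview of the Proof of Theorem~\ref{thm:main}}\label{sec:overview}

Let $\LQ$ be the set of random variables that take finitely many values, all rational. Rounding to a multiple of $1/n$ changes any monotone additive statistic by at most $1/n$, so it is enough to work in $\LQ$. The main step is the following.

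\begin{proposition}\label{prop:catalyst}
If $X,Y\in\LQ$ and $K_a(X)>K_a(Y)$ for every $a\in\R$, then $X\oplus Z\ge_1Y\oplus Z$ for some $Z\in\LQ$.
\end{proposition}

For an example, let $X$ equal $1$ or $3$ with probabilities $\frac23$ and $\frac13$, and let $Y$ equal $0$ or $2$ with probabilities $\frac13$ and $\frac23$. The polynomial from the introduction is $\sigma(z)=\frac13(1-z+z^2)$. It is positive on $(0,\infty)$, so every $K_a$ prefers $X$. It has a negative coefficient, so $X$ does not dominate $Y$. Now let $Z$ be uniform on $\{0,1,2\}$. Adding $Z$ to both variables turns $\sigma$ into
\[
  \tfrac13(1+z+z^2)\cdot\tfrac13(1-z+z^2)=\tfrac19(1+z^2+z^4),
\]
and hence $X\oplus Z\ge_1Y\oplus Z$. The multiplier came from flipping the sign of the middle coefficient. In general we do this to each quadratic factor of $\sigma$, repeating if necessary.

Now suppose that no mixture of the $K_a$ matched $\Phi$ on some finite subset of $\LQ$. A separating hyperplane with integer coefficients would tell us how to assemble two independent sums $X$ and $Y$ such that every $K_a$ strictly prefers $X$, while $\Phi$ strictly prefers $Y$. Proposition~\ref{prop:catalyst} rules this out, and compactness gives one mixture that works on all of $\LQ$.

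As for uniqueness, weighting $n$ fair tosses by $\ee^{aS_n}$ turns them into tosses with bias $p(a)$. Under that weighting the bonus $(S_n/n)^k$ is nearly constant, and so $K_a$ values it at about $p(a)^k$.

\begin{thebibliography}{99}

\bibitem[Aubrun and Nechita(2009)]{AN}
G.~Aubrun and I.~Nechita (2009).
Stochastic domination for iterated convolutions and catalytic majorization.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 45, 611--625. arXiv:0707.0211.

\bibitem[Fritz(2024)]{Fritz}
T.~Fritz (2024).
Characterizing the asymptotic and catalytic stochastic orders on topological abelian groups.
\emph{Bernoulli} 30, 2932--2954.

\bibitem[Fritz et~al.(2019)Fritz, Mu, and Tamuz]{FMT}
T.~Fritz, X.~Mu and O.~Tamuz (2019).
Monotone additive statistics on heavy-tailed convolution semigroups. arXiv:1912.01733.

\bibitem[Goovaerts et~al.(2004)Goovaerts, Kaas, Laeven, and Tang]{GKLT}
M.~J.~Goovaerts, R.~Kaas, R.~J.~A.~Laeven and Q.~Tang (2004).
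A comonotonic image of independence for additive risk measures.
\emph{Insurance Math. Econom.} 35, 581--594.

\bibitem[Haapasalo(2025)]{Haapasalo}
E.~Haapasalo (2025).
Barycentric decompositions for extensive monotone divergences. arXiv:2509.18725.

\bibitem[Meissner(1911)]{Meissner}
E.~Meissner (1911).
\"Uber positive Darstellungen von Polynomen.
\emph{Math. Ann.} 70, 223--235.

\bibitem[Mu et~al.(2024)Mu, Pomatto, Strack, and Tamuz]{MPST}
X.~Mu, L.~Pomatto, P.~Strack and O.~Tamuz (2024).
Monotone additive statistics.
\emph{Econometrica} 92, 995--1031. arXiv:2102.00618.

\bibitem[Poincar\'e(1883)]{Poincare}
H.~Poincar\'e (1883).
Sur les \'equations alg\'ebriques.
\emph{C. R. Acad. Sci. Paris} 97, 1418--1419.

\bibitem[Sandomirskiy and Tamuz(2023)]{ST}
F.~Sandomirskiy and O.~Tamuz (2023).
On the origin of the Boltzmann distribution. arXiv:2307.11372.

\bibitem[Turgut(2007)]{Turgut}
S.~Turgut (2007).
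Necessary and sufficient conditions for the trumping relation. arXiv:0707.0444.

\bibitem[Whitmeyer(2026)]{Whitmeyer}
M.~Whitmeyer (2026).
Multidimensional risk made easy. arXiv:2607.01229.

\end{thebibliography}

\clearpage
\appendix
\begin{center}{\Large\textbf{Appendix}}\end{center}

\section{Proof of Theorem~\ref{thm:main}}\label{appx:main}

One direction is routine. Each $K_a$ is a monotone additive statistic, and $a\mapsto K_a(X)$ is continuous on $\Rbar$ for each $X\in L^\infty$.\footnote{At $0$, note that $\log\E{\ee^{aX}}$ vanishes there and has derivative $\E{X}$. At $\infty$, use $c+\frac1a\log\Pr{X>c}\le K_a(X)\le K_\infty(X)$ for $a>0$ and $c<K_\infty(X)$. At $-\infty$, use $K_{-a}(X)=-K_a(-X)$.} Hence each $\Phi_\mu$ is well defined and is a monotone additive statistic. It remains to prove that there are no others, and that $\mu$ is unique.

\subsection{Proof of Proposition~\ref{prop:catalyst}}

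Let $\cP$ be the set of nonzero polynomials with non-negative coefficients. It is closed under multiplication.

\begin{lemma}[Poincar\'e]\label{lem:poincare}
If a real polynomial $\sigma$ is positive on $(0,\infty)$, then $Q\sigma\in\cP$ for some $Q\in\cP$.
\end{lemma}

\begin{proof}
The polynomial $\sigma$ is a product of a positive constant, linear factors $z+r$ with $r\ge0$, and quadratic factors
\[
  q_\zeta(z)=(z-\zeta)(z-\bar\zeta)=z^2-2(\operatorname{Re}\zeta)z+|\zeta|^2
\]
with $0<\arg\zeta<\pi$. It suffices to find a multiplier for each factor. All of them already lie in $\cP$, except the $q_\zeta$ with $\arg\zeta<\pi/2$. For these, $q_{-\zeta}\in\cP$ and
\[
  q_{-\zeta}(z)\,q_\zeta(z)=q_{\zeta^2}(z^2).
\]
So if $Q$ is a multiplier for $q_{\zeta^2}$, then $Q(z^2)q_{-\zeta}(z)$ is one for $q_\zeta$. Squaring $\zeta$ doubles its argument, and finitely many doublings bring the argument into $[\pi/2,\pi)$, where the multiplier $1$ works.
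\end{proof}

Now let $X$ and $Y$ be as in the proposition. Since $K_a(bX+c)=bK_{ab}(X)+c$ for $b>0$, we may clear denominators and shift, and so assume that both take values in $\{0,1,2,\ldots\}$. Taking expectations in $(z^X-1)/(z-1)=\sum_{0\le k<X}z^k$, and likewise for $Y$, gives
\begin{equation}\label{eq:sigma}
  \frac{\E{z^X}-\E{z^Y}}{z-1}=\sum_{k\ge0}\big(\Pr{X>k}-\Pr{Y>k}\big)z^k.
\end{equation}
Call this polynomial $\sigma$. At $z=\ee^a$ with $a\ne0$, the numerator has the sign of $a$ by hypothesis, and so does the denominator. Also $\sigma(1)=\E{X}-\E{Y}>0$. Thus $\sigma$ is positive on $(0,\infty)$.

Take $Q$ from Lemma~\ref{lem:poincare}, scaled so that $Q(1)=1$. Then $Q(z)=\E{z^Z}$ for a random variable $Z$ with finitely many non-negative integer values. For the pair $X\oplus Z$, $Y\oplus Z$, the left side of \eqref{eq:sigma} is $Q\sigma$, whose coefficients are non-negative. Hence $X\oplus Z\ge_1Y\oplus Z$.\qed

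\subsection{Integral Representation}

Let $\Phi$ be a monotone additive statistic, and let $\Delta$ be the set of Borel probability measures on $\Rbar$. In the weak topology $\Delta$ is compact, and $\mu\mapsto\Phi_\mu(X)$ is continuous and affine for each $X\in L^\infty$.

We first show that for any $X_1,\ldots,X_m\in\LQ$, some $\mu\in\Delta$ has $\Phi_\mu(X_i)=\Phi(X_i)$ for all $i$. If not, the point $(\Phi(X_i))_i$ lies outside the compact convex set $\{(\Phi_\mu(X_i))_i:\mu\in\Delta\}\subset\R^m$. There are then numbers $n_1,\ldots,n_m,c$ with
\begin{equation}\label{eq:separate}
  \sum_in_i\Phi(X_i)<c<\min_{\mu\in\Delta}\sum_in_i\Phi_\mu(X_i).
\end{equation}
As the set is bounded, both inequalities survive small changes in these numbers. We may therefore take them to be rational and, after clearing denominators, integers.

Let $X$ be an independent sum containing $n_i$ copies of $X_i$ for each positive $n_i$. Let $Y$ be $c$ plus an independent sum containing $|n_i|$ copies of $X_i$ for each negative $n_i$. An empty sum is $0$. By additivity, the first inequality in \eqref{eq:separate} says that $\Phi(X)<\Phi(Y)$. The second, applied to point masses, gives $K_a(X)>K_a(Y)$ for all $a$. Proposition~\ref{prop:catalyst} now provides $Z$ with $X\oplus Z\ge_1Y\oplus Z$. Thus $\Phi(X)+\Phi(Z)\ge\Phi(Y)+\Phi(Z)$, a contradiction.

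The closed sets $\{\mu\in\Delta:\Phi_\mu(X)=\Phi(X)\}$, for $X\in\LQ$, therefore have the finite intersection property, and some $\mu$ belongs to all of them. Given any $X\in L^\infty$, let $X'=\lfloor nX\rfloor/n\in\LQ$. Since $X'\le X\le X'+1/n$, both $\Phi(X)$ and $\Phi_\mu(X)$ lie in $[\Phi(X'),\Phi(X')+1/n]$. As $n$ is arbitrary, $\Phi=\Phi_\mu$.\qed

\subsection{Uniqueness of the Mixing Measure}

\begin{proof}[Proof of Proposition~\ref{prop:inversion}]
Fix $a\in\Rbar$, and let $B_n$ be binomial with parameters $n$ and $p(a)$. Then
\begin{equation}\label{eq:tilt}
  K_a\big(S_n+(S_n/n)^k\big)-K_a(S_n)=K_a\big((B_n/n)^k\big).
\end{equation}
For real $a\ne0$ this holds because $\Pr{B_n=j}=\ee^{aj}\,\Pr{S_n=j}/\E{\ee^{aS_n}}$. For $a=0$ it is linearity of the mean. Both sides equal $1$ at $a=\infty$ and $0$ at $a=-\infty$.

The right side of \eqref{eq:tilt} lies in $[0,1]$, and tends to $p(a)^k$ by the law of large numbers. Integrate against $\mu$ and apply bounded convergence.
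\end{proof}

So $\Phi_\mu$ determines all moments of the image of $\mu$ under $p$. These determine that image, which is a probability measure on $[0,1]$. Since $p$ is a homeomorphism, they determine $\mu$. Theorem~\ref{thm:main} is proved.

\section{Proof of Theorem~\ref{thm:domains}}\label{appx:domains}

For $X\in L_M$ the function $a\mapsto K_a(X)$ is continuous on $\R$, and it is non-decreasing by Jensen's inequality. In particular, $\Phi_\mu$ is a monotone additive statistic on $L_M$ whenever $\mu$ has compact support in $\R$.

Conversely, let $\Phi$ be a monotone additive statistic on $L_M$. By Theorem~\ref{thm:main}, it agrees on $L^\infty$ with $\Phi_\mu$ for a unique $\mu$. Its \emph{reflection} $X\mapsto-\Phi(-X)$ is also a monotone additive statistic, whose mixing measure is the image of $\mu$ under $a\mapsto-a$.

\subsection{Step 1: Small Random Variables}

The next lemma adapts an argument of MPST and of \citet*{FMT}. They dominate a sequence by taking an infimum of distribution functions, where we take an independent sum.

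\begin{lemma}\label{lem:small}
If $W_1,W_2,\ldots\in L_M$ are non-negative and $K_k(W_k)\le2^{-k}$ for every $k$, then $\Phi(W_k)\to0$.
\end{lemma}

\begin{proof}
Take the $W_k$ to be independent, and let $W=\sum_kW_k$. For $a>0$, monotone convergence gives $\E{\ee^{aW}}=\exp\big(a\sum_kK_a(W_k)\big)$. This is finite because $K_a(W_k)\le2^{-k}$ once $k\ge a$, so $W\in L_M$. The numbers $\Phi(W_k)$ are non-negative, and their partial sums are at most $\Phi(W)$.
\end{proof}

\subsection{Step 2: Compact Support}

Suppose that $\mu([4k,\infty])>0$ for every positive integer $k$. Following MPST, we test $\Phi$ on rare large prizes. Let $W_k$ equal $N_k>0$ with probability $\ee^{-2kN_k}$, and $0$ otherwise. Then $K_k(W_k)\le\ee^{-kN_k}$ and $K_{4k}(W_k)\ge N_k/2$. Since $W_k$ is bounded and non-negative,
\[
  \Phi(W_k)=\Phi_\mu(W_k)\ge\mu([4k,\infty])\,N_k/2.
\]
For $N_k$ large enough we have both $K_k(W_k)\le2^{-k}$ and $\Phi(W_k)\ge1$, contradicting Lemma~\ref{lem:small}. So the support of $\mu$ has a finite upper bound. By reflection it has a finite lower bound too.

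\subsection{Step 3: Truncation}

We claim that $\Phi(\min\{X,t\})\to\Phi(X)$ as $t\to\infty$, for every $X\in L_M$. After a shift, we may assume that $0$ is a median of $X$. For $t>0$, let the distribution of $V_t$ be twice that of $X$ on $(t,\infty)$, with the remaining mass at $0$. Then
\[
  \min\{X,t\}\oplus V_t\ge_1X.
\]
Indeed, the left side exceeds $x<t$ with probability at least $\Pr{X>x}$, because $V_t\ge0$. It exceeds $x\ge t$ with probability at least $\Pr{X\ge0}\Pr{V_t>x}\ge\Pr{X>x}$.

For each $k$, the bound $\E{\ee^{kV_t}}\le1+2\,\E{\ee^{kX}\mathbf{1}_{\{X>t\}}}$ is finite and tends to $1$ as $t\to\infty$. Hence $V_t\in L_M$, and we can choose $t_k$ with $K_k(V_{t_k})\le2^{-k}$. Monotonicity and additivity give
\[
  0\le\Phi(X)-\Phi(\min\{X,t\})\le\Phi(V_t).
\]
The middle term is non-increasing in $t$, and $\Phi(V_{t_k})\to0$ by Lemma~\ref{lem:small}. This proves the claim.

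Applying the claim to $\Phi$ and to its reflection, we obtain
\[
  \Phi(X)=\lim_{s\to\infty}\lim_{t\to\infty}\Phi\big(\min\{\max\{X,-s\},t\}\big).
\]
Thus any monotone additive statistic on $L_M$ is determined by its values on $L^\infty$. By Step~2, $\Phi_\mu$ is such a statistic, and it agrees with $\Phi$ on $L^\infty$. Therefore $\Phi=\Phi_\mu$ on $L_M$.\qed

\end{document}
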